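# Brooks' Theorem for Circular List Coloring

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every connected graph of maximum degree $\Delta$, other than a complete graph or an odd cycle, has circular choosability at most $\Delta$. This settles a problem going back to Zhu [J. Graph Theory, 2005], who proved the bound $\Delta+1$.

More generally, we show that the circular choosability of any graph is at most the larger of its circular chromatic number and its maximum average degree. A bound of this form was known for bipartite graphs.

The main step is a reduction that removes the lists. We color each dense part of the graph while ignoring the lists, and keep only the freedom to rotate that coloring. The lists lose no more than the edges inside the part had already been charged. What remains is a sparse problem, which we solve with the polynomial method.

## 1 Introduction

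In *circular coloring*, the colors lie on a circle and adjacent vertices must receive colors that are far apart. Formally, a *$(p,q)$-coloring* of a graph $G=(V,E)$ is a map $c:V\to\mathbb Z_p$ such that
$$c(u)-c(v)\notin\{-(q-1),\dots,q-1\}\qquad\text{for every edge }uv .$$
The *circular chromatic number* $\chi_c(G)$ is the infimum of $p/q$ over all such colorings. It refines the chromatic number, since $\chi(G)=\lceil\chi_c(G)\rceil$ [Vin88].

The list version is due to Mohar [Moh03] and Zhu [Zhu05]. Each vertex $v$ must now take its color from a list $L(v)\subseteq\mathbb Z_p$. The *circular choosability* $\operatorname{cch}(G)$ is the infimum of all $t$ such that, for all positive integers $p,q$, every assignment of lists of size at least $tq$ admits a $(p,q)$-coloring.

The basic bound on a coloring parameter in terms of the maximum degree $\Delta$ is the following.

> **Brooks' theorem** [Bro41]: If $G$ is connected, not complete, and not an odd cycle, then $\chi(G)\le\Delta$.

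The same bound holds for $\chi_c$, because $\chi_c\le\chi$. It also holds for ordinary list coloring [Viz76, ERT79]. For circular list coloring, Zhu [Zhu05] proved $\operatorname{cch}(G)\le\Delta+1$, and the Brooks bound was left open.

Already the case $\Delta=2$ is difficult: Norine [Nor08] used the Combinatorial Nullstellensatz to show that even cycles have circular choosability $2$. Hladký, Král' and Schauz [HKS10] later gave an algebraic proof of the classical Brooks' theorem, and proposed it as a first step towards the circular list version.

### 1.1 Results

We resolve the problem for all $\Delta$. Our main theorem gives a counting condition under which lists do not obstruct a circular coloring. Let $e(S)$ be the number of edges with both ends in $S$.

**Theorem 1.1.** *Let $G$ be a graph that has a $(p,q)$-coloring, and let the lists $L(v)\subseteq\mathbb Z_p$ satisfy*
$$\sum_{v\in S}|L(v)|>2q\cdot e(S)\qquad\text{for every nonempty }S\subseteq V. \tag{1}$$
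*Then $G$ has a $(p,q)$-coloring from the lists.*

The Brooks bound follows, in a form that uses only the degree of each vertex.

**Corollary 1.2 (Brooks' theorem for circular list coloring).** *Let $G$ be connected, not complete, and not an odd cycle. Then*
$$\operatorname{cch}(G)\le\Delta .$$
*Moreover, $G$ has a $(p,q)$-coloring from any lists with $|L(v)|\ge q\deg(v)$ for all $v$, provided that the inequality is strict for at least one vertex.*

We also get a bound in terms of the maximum average degree $\operatorname{mad}(G)=\max_{S\neq\emptyset}2e(S)/|S|$.

**Corollary 1.3.** *Every graph $G$ with at least one edge satisfies*
$$\chi_c(G)\le\operatorname{cch}(G)\le\max\{\chi_c(G),\operatorname{mad}(G)\}.$$

In particular, $\operatorname{cch}(G)=\chi_c(G)$ whenever $\chi_c(G)\ge\operatorname{mad}(G)$.

These bounds are sharp. The exceptions in Corollary 1.2 are needed, as $\chi_c(K_{\Delta+1})=\Delta+1$ and $\chi_c(C_{2k+1})=2+1/k$. The value $\Delta$ is reached by $K_{\Delta+1}$ minus an edge. The term $\operatorname{mad}(G)$ cannot be multiplied by any constant below $1$: there are $k$-degenerate graphs with circular choosability arbitrarily close to $2k$ [Zhu05], and such graphs have $\operatorname{mad}<2k$ and $\chi_c\le k+1$. Finally, inequality (1) must be strict, as a single edge with both lists equal to $\{0,\dots,q-1\}$ shows.

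Circular choosability is an infimum, and we do not decide whether lists of exactly $q\Delta$ colors always suffice when $G$ is regular. By Corollary 1.2, one extra color at a single vertex does.

The proof rests on the following reduction.

> A circular list coloring instance that satisfies (1), and is solvable without its lists, reduces to an instance that has no lists and no dense subgraph.

The reduction uses only the total length of the differences that an edge forbids, and not their position. It therefore also applies when each edge has its own constraint, as in the setting of Havet and King [HK14].

**Theorem 1.4.** *Let $G$ be a loopless directed multigraph. Give each edge $e$ a set $D_e\subseteq\mathbb Z_p$ and each vertex $v$ a list $L(v)\subseteq\mathbb Z_p$. Call $c:V\to\mathbb Z_p$ valid if $c(u)-c(v)\notin D_e$ for every edge $e=(u,v)$. Suppose that a valid map exists and that*
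$$\sum_{v\in S}|L(v)|>\sum_{e\in E(G[S])}|D_e\cup(D_e+1)|\qquad\text{for every nonempty }S\subseteq V.$$
*Then some valid map has $c(v)\in L(v)$ for all $v$.*

### 1.2 The Challenges of Circular Lists

The usual proofs of Brooks' theorem save one color at one vertex and then color greedily towards it. Here, a colored neighbor can block $2q-1$ colors, while a list holds only $q$ colors per neighbor. So the greedy count is off by a factor of almost two at every vertex.

We use two other tools, which work in opposite regimes. Consider a $\Delta$-regular graph on $n$ vertices with lists of more than $q\Delta$ colors, and write $r=p/q$.

If $r$ is close to $\Delta$, each list covers almost the whole circle. We can then take a coloring from Brooks' theorem and rotate it. Each vertex rules out fewer than $p-q\Delta$ of the $p$ rotations. Some rotation therefore respects all lists if
$$r\le\frac{\Delta n}{n-1}=\frac{2e(V)}{n-1}.$$

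If $r$ is large, each edge forbids only a small part of the circle. We show that the polynomial method succeeds when
$$r>\frac{2e(S)}{|S|-1}\qquad\text{for every }S\text{ with }|S|\ge2 .$$

For $S=V$ the two thresholds coincide. However, a graph can be dense in some places and sparse overall. For example, take two copies of $K_{\Delta+1}$ minus an edge, with $\Delta\ge4$, and join them by two edges into a $\Delta$-regular graph. Neither tool applies when
$$\Delta+\frac{\Delta}{2\Delta+1}<r\le\Delta+1-\frac2\Delta .$$

We therefore rotate each dense part separately, and use the polynomial method to choose the rotations. Condition (1) may hold by a margin of a single color, so this combination has to be lossless.

### 1.3 Related Work

The closest result is due to Norine, Wong and Zhu [NWZ08]. They proved $\operatorname{cch}(G)\le\operatorname{mad}(G)$ for connected bipartite graphs other than trees, and Corollary 1.3 extends this to all graphs. Norine and Zhu [NZ08] gave a circular analogue of the characterization of degree-choosable graphs. Their lists have size about $2q(\deg(v)-1)$, so for $\Delta\ge3$ this does not give the Brooks bound. Havet, Kang, Müller and Sereni [HKMS09] bounded circular choosability in terms of ordinary choosability, and studied planar graphs. The use of the Combinatorial Nullstellensatz for circular lists goes back to [Nor08, NWZ08].

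Our statement about sparse instances, Lemma 3.3, has a counterpart for flows. Jafari [Jaf26] recently proved that a connected bridgeless graph with fractional spanning-tree packing number $\tau$ has circular flow number at most $2+2/(\tau-1)$. For planar graphs, this is dual to the case of Lemma 3.3 in which every edge forbids the same arc around $0$. We need the coloring version, with arbitrary forbidden sets. We derive it from a theorem comparing $F$-pure and log canonical thresholds [HY03, MTW05]. Our main contribution is the reduction to this lemma.

The partition in Section 2 is a standard object in the study of graph strength and arboricity [Cun85]. Contracting dense subgraphs is familiar from Catlin's reduction method [Cat88]. Fischer, Halldórsson and Maus [FHM23] tie pairs of vertices to a common color, and treat each pair as one vertex of a virtual graph whose list is the intersection of the two lists. We use the same device for whole clusters, tied together up to rotation.

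### 1.4 Outline

Section 2 contains notation and the decomposition into clusters. Section 3 describes the steps of the proof, and Section 4 verifies them and deduces Theorem 1.1 and its corollaries. The lemma on sparse instances is proved separately in Section 5. Section 6 proves Theorem 1.4. The three published tools used in Section 5 are stated in Appendix A.

## 2 Cluster Decompositions & Notation

Let $\mathbb T=\mathbb R/\mathbb Z$ be the circle of length $1$, with Lebesgue measure $\mu$. A subset of $\mathbb T$ is *elementary* if it is a finite union of arcs. Arcs may include or exclude their endpoints, and may be single points. Elementary sets are closed under translation, complement and finite intersection.

All multigraphs are finite and loopless. Given edge weights $w(e)\ge0$, let $w(S)$ be the total weight of the edges with both ends in $S$.

- A nonempty vertex set $S$ is *dense* if $w(S)\ge|S|-1$. Every singleton is dense.
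- A weighted multigraph is *sparse* if it has no other dense sets, that is, if $w(S)<|S|-1$ whenever $|S|\ge2$.

For a partition $\mathcal C$ of the vertices of a multigraph $H$, let $H/\mathcal C$ be obtained by contracting each part to one vertex. Edges inside a part are deleted. All other edges are kept with their weights, including parallel ones.

**Lemma 2.1 (Cluster decomposition).** *The vertices of every weighted multigraph $H$ have a partition $\mathcal C$ into* clusters *such that:*

1. *every cluster is dense, and*
2. *$H/\mathcal C$ is sparse.*

*Proof.* Choose $\mathcal C$ to maximize
$$\Phi(\mathcal C)=\sum_{C\in\mathcal C}\bigl(w(C)-|C|+1\bigr),$$
and, subject to this, to have as few parts as possible.

A part that is not dense contributes a negative term. Splitting it into singletons would replace that term by $0$ and increase $\Phi$. This proves the first property.

Now take $k\ge2$ parts, and let $W$ be the total weight of the edges that join two different parts among them. Merging these parts changes $\Phi$ by $W-(k-1)$ and reduces the number of parts. By the choice of $\mathcal C$, the change is negative. So $W<k-1$, which proves the second property. ∎

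## 3 Coloring from Circular Lists

We work on the continuous circle, and return to $\mathbb Z_p$ in Section 4.2.

### 3.1 Instances and Slack

**Definition 3.1.** An *instance* consists of a directed multigraph $H=(V,E)$, an elementary *forbidden set* $F_e\subseteq\mathbb T$ for each edge, and an elementary *list* $A_v\subseteq\mathbb T$ for each vertex.

A *placement* is a vector $x\in\mathbb T^V$ with $x_u-x_v\notin F_e$ for every edge $e=(u,v)$. A *solution* is a placement with $x_v\in A_v$ for all $v$.

We always give the edges of an instance the weights $w(e)=\mu(F_e)$. The *slack* of a vertex set $S$ is
$$\operatorname{sl}(S)=\sum_{v\in S}\mu(A_v)-w(S).$$
An instance has *positive slack* if $\operatorname{sl}(S)>0$ for every nonempty $S$. The continuous form of our main theorem is the following.

**Theorem 3.2.** *If an instance has a placement and has positive slack, then it has a solution.*

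### 3.2 The Construction & Intuition

**Construction 1 (High-Level Overview).** Let $\varphi$ be a placement.

1. Partition $V$ into clusters using Lemma 2.1.
2. Give each cluster $C$ one unknown rotation $t_C$, and set $x_v=\varphi_v+t_C$ for $v\in C$. The constraints on the rotations form a *virtual instance*.
3. Add a root, and replace the lists of the virtual instance by edges to the root.
4. Find a placement of the resulting instance, and read off the rotations.

Step 2 balances a cost against a gain. Intersecting the $|C|$ lists of a cluster reduces their total measure by at most $|C|-1$. In return, the edges inside $C$ disappear, and their weight is $w(C)$. Tying a cluster together is thus affordable when $w(C)\ge|C|-1$, which is our definition of a dense set.

### 3.3 The Steps in a Nutshell

Step 1 makes the virtual instance sparse, and Step 2 keeps its slack positive. In Step 3, positive slack is precisely the condition that no set containing the root and another vertex is dense. Step 4 then applies the following lemma, which contains all the algebra in the paper. We prove it in Section 5.

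**Lemma 3.3 (Sparse instances).** *Let $H$ be a directed multigraph with elementary forbidden sets $F_e$. If $H$ is sparse under the weights $\mu(F_e)$, then it has a placement.*

## 4 Coloring from Circular Lists: Details of the Reduction

### 4.1 Detailed Steps & Analysis

Fix an instance with positive slack and a placement $\varphi$.

#### Step 1: Clusters

Let $\mathcal C$ be the partition given by Lemma 2.1. Write $C(v)$ for the cluster that contains $v$.

#### Step 2: The Virtual Instance

The virtual instance has the multigraph $H^*=H/\mathcal C$. A cluster $C$ receives the list
$$A^*_C=\bigcap_{v\in C}(A_v-\varphi_v).$$
An edge $e=(u,v)$ with $C(u)\ne C(v)$ becomes an edge $(C(u),C(v))$ with forbidden set
$$F^*_e=F_e-\varphi_u+\varphi_v .$$
We write $w^*$ and $\operatorname{sl}^*$ for weight and slack in this instance.

**Lemma 4.1.** *If $t$ is a solution of the virtual instance, then $x_v=\varphi_v+t_{C(v)}$ is a solution of the original instance.*

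*Proof.* Since $t_{C(v)}\in A_v-\varphi_v$, we have $x_v\in A_v$.

Consider an edge $e=(u,v)$. If $C(u)=C(v)$, then $x_u-x_v=\varphi_u-\varphi_v\notin F_e$, because $\varphi$ is a placement. Otherwise $t_{C(u)}-t_{C(v)}\notin F_e-\varphi_u+\varphi_v$, which again says that $x_u-x_v\notin F_e$. ∎

**Lemma 4.2.** *The virtual instance is sparse and has positive slack.*

*Proof.* Translation preserves measure, so each remaining edge keeps its weight. Hence $H^*$ is sparse by Lemma 2.1.

For a cluster $C$, the union bound and the density of $C$ give
$$\mu(A^*_C)\ \ge\ 1-\sum_{v\in C}\bigl(1-\mu(A_v)\bigr)\ =\ \sum_{v\in C}\mu(A_v)-(|C|-1)\ \ge\ \sum_{v\in C}\mu(A_v)-w(C).$$

Let $\mathcal S$ be a nonempty set of clusters, and let $S$ be their union. Each edge inside $S$ either lies in one cluster or joins two of them, so
$$w(S)=\sum_{C\in\mathcal S}w(C)+w^*(\mathcal S).$$
Therefore
$$\operatorname{sl}^*(\mathcal S)=\sum_{C\in\mathcal S}\mu(A^*_C)-w^*(\mathcal S)\ \ge\ \sum_{v\in S}\mu(A_v)-w(S)=\operatorname{sl}(S)>0. \qquad∎$$

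#### Step 3: Replacing Lists by Edges

Form $H^+$ from $H^*$ by adding a root $o$. For each cluster $C$, add an edge $(C,o)$ with forbidden set $\mathbb T\setminus A^*_C$.

**Lemma 4.3.** *The multigraph $H^+$ is sparse. If $y$ is a placement of $H^+$, then $t_C=y_C-y_o$ is a solution of the virtual instance.*

*Proof.* Vertex sets that avoid $o$ are covered by Lemma 4.2. Every other set with at least two vertices has the form $\mathcal S\cup\{o\}$ with $\mathcal S\ne\emptyset$. Its weight is
$$w^*(\mathcal S)+\sum_{C\in\mathcal S}\bigl(1-\mu(A^*_C)\bigr)=|\mathcal S|-\operatorname{sl}^*(\mathcal S)<|\mathcal S\cup\{o\}|-1 .$$
So $H^+$ is sparse.

Subtracting $y_o$ from all coordinates preserves differences, so $t$ is a placement of $H^*$. The edge $(C,o)$ ensures that $t_C\in A^*_C$. ∎

#### Step 4: Choosing the Rotations

*Proof of Theorem 3.2.* By Lemma 4.3, $H^+$ is sparse, so it has a placement by Lemma 3.3. Lemma 4.3 turns this placement into a solution of the virtual instance. Lemma 4.1 turns that into a solution of the original instance. ∎

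### 4.2 Proof of Theorem 1.1 and Corollaries 1.2 and 1.3

*Proof of Theorem 1.1.* By (1), all lists are nonempty, so we may assume that $G$ has an edge. Then $p\ge2q$, since $G$ has a $(p,q)$-coloring.

Orient the edges arbitrarily, and define an instance by
$$F_e=\Bigl(-\frac qp,\frac qp\Bigr),\qquad A_v=\bigcup_{i\in L(v)}\Bigl[\frac ip,\frac{i+1}p\Bigr).$$
Here $\mu(F_e)=2q/p$ and $\mu(A_v)=|L(v)|/p$, so (1) says that the instance has positive slack. If $c_0$ is a $(p,q)$-coloring of $G$, then $\varphi_v=c_0(v)/p$ is a placement. By Theorem 3.2, there is a solution $x$.

Let $c(v)\in\mathbb Z_p$ be the index with $x_v\in[c(v)/p,(c(v)+1)/p)$. Then $c(v)\in L(v)$. Suppose that some edge $e=(u,v)$ has $c(u)-c(v)\equiv j \pmod p$ for an integer $j$ with $|j|\le q-1$. Then
$$x_u-x_v\in\Bigl(\frac{j-1}p,\frac{j+1}p\Bigr)\subseteq F_e,$$
a contradiction. Hence $c$ is a $(p,q)$-coloring. ∎

*Proof of Corollary 1.2.* Suppose that $|L(v)|\ge q\deg(v)$ for all $v$, with strict inequality at some vertex. The list of a vertex of degree $\Delta$ lies in $\mathbb Z_p$, so $p\ge q\Delta$. By Brooks' theorem, $G$ has a proper coloring with colors $0,\dots,\Delta-1$. Multiplying these colors by $q$ gives a $(p,q)$-coloring.

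It remains to check (1). If $\emptyset\ne S\ne V$, then some edge leaves $S$, because $G$ is connected. Thus $\sum_{v\in S}\deg(v)>2e(S)$, and (1) holds for $S$. For $S=V$ we have $\sum_v\deg(v)=2e(V)$, and the extra color makes the inequality strict. So Theorem 1.1 applies.

For every $t>\Delta$, lists of size at least $tq$ satisfy these assumptions. Hence $\operatorname{cch}(G)\le\Delta$. ∎

*Proof of Corollary 1.3.* For $0<t<\chi_c(G)$, choose $p,q$ with $t\le p/q<\chi_c(G)$, and give every vertex the list $\mathbb Z_p$. No coloring exists, which proves the lower bound.

For the upper bound, let $t>\max\{\chi_c(G),\operatorname{mad}(G)\}$, and consider lists in $\mathbb Z_p$ of size at least $tq$. Then $p/q\ge t>\chi_c(G)$, so $G$ has a $(p,q)$-coloring [BH90]. Every nonempty $S$ satisfies
$$\sum_{v\in S}|L(v)|\ge tq|S|>2q\cdot e(S).$$
So Theorem 1.1 applies. ∎

## 5 Sparse Instances

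We now prove Lemma 3.3. Let $H=(V,E)$ be sparse under the weights $w(e)=\mu(F_e)$. We may assume that $E\ne\emptyset$.

We look for a placement on the grid of multiples of $1/P$, for a large prime $P$. The Combinatorial Nullstellensatz provides one if a certain product of linear forms has, modulo $P$, a monomial with all exponents below $P$. Theorem A.3 reduces the existence of such a monomial to the convergence of an integral, and sparsity makes that integral converge.

We begin by rounding the weights. For a positive integer $N$, put $a_e=\lfloor Nw(e)\rfloor+1$. Then
$$\frac{w(e)}{a_e}<\frac1N\qquad\text{for every edge }e. \tag{2}$$
Sparsity consists of finitely many strict inequalities. We can therefore fix $N$ so large that
$$\sum_{e\in E(H[S])}a_e\ \le\ Nw(S)+|E|\ \le\ N(|S|-1)\qquad\text{whenever }|S|\ge2. \tag{3}$$
Define
$$f=\prod_{e=(u,v)\in E}(X_u-X_v)^{a_e}\ \in\ \mathbb Z[X_v:v\in V].$$
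This is a nonzero homogeneous polynomial with $f(0)=0$. It stays fixed while $P$ grows. Its thresholds $\operatorname{lct}(f)$ and $\operatorname{fpt}_P(f)$ are defined in Appendix A.

**Lemma 5.1.** $\operatorname{lct}(f)\ge1/N$.

*Proof.* Replace each edge $e$ by $a_e$ parallel copies. By (3) and Theorem A.1, the resulting edges can be partitioned into $N$ forests. Thus $f=f_1\cdots f_N$, where $f_i$ is the product of the forms $X_u-X_v$ over the edges of the $i$-th forest.

Let $0<c<1/N$, and let $B$ be the unit ball of $\mathbb C^V$. The forms of a forest are linearly independent. So an invertible linear change of coordinates turns $f_i$ into a product $z_1\cdots z_k$ of distinct coordinates, and it maps $B$ into a bounded polydisc. Since $cN<1$, the function $|z|^{-2cN}$ is integrable on every disc in $\mathbb C$. Hence $\int_B|f_i|^{-2cN}<\infty$ for each $i$.

By Hölder's inequality,
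$$\int_B|f|^{-2c}\ \le\ \prod_{i=1}^N\Bigl(\int_B|f_i|^{-2cN}\Bigr)^{1/N}<\infty .$$
This holds for every $0<c<1/N$, which proves the lemma. ∎

By (2), we can fix a real number $\theta$ with
$$\max_{e\in E}\frac{w(e)}{a_e}<\theta<\frac1N. \tag{4}$$
For a prime $P$, let $m=\lfloor\theta P\rfloor$.

**Lemma 5.2.** *For all sufficiently large primes $P$, the polynomial $f^m$ has a monomial whose coefficient is nonzero modulo $P$ and whose exponents are all at most $P-1$.*

*Proof.* By Lemma 5.1 and (4), $\operatorname{lct}(f)>\theta$. By Theorem A.3, $\operatorname{fpt}_P(f)>\theta$ for all large $P$.

Suppose that the conclusion fails for such a $P$. Then, over $\mathbb F_P$, the polynomial $f^m$ lies in the ideal $(X_v^P:v\in V)$. Taking $P$-th powers is additive in characteristic $P$, so
$$f^{mP^{s-1}}\in\bigl(X_v^{P^s}:v\in V\bigr)\qquad\text{for all }s\ge1 .$$
By the definition of the $F$-pure threshold, $\operatorname{fpt}_P(f)\le m/P\le\theta$. This is a contradiction. ∎

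*Proof of Lemma 3.3.* The map $j\mapsto j/P$ is a homomorphism from the additive group of $\mathbb F_P$ to $\mathbb T$. For each edge $e$, let
$$B_e=\{j\in\mathbb F_P: j/P\in F_e\}.$$
If $F_e$ is a disjoint union of $k_e$ arcs, then $|B_e|\le w(e)P+k_e$. On the other hand, $a_em\ge a_e\theta P-a_e$, and $a_e\theta>w(e)$ by (4). We may therefore fix a prime $P$ for which Lemma 5.2 holds and $|B_e|\le a_em$ for every edge $e$.

Over $\mathbb F_P$, define
$$g=\prod_{e=(u,v)\in E}\Bigl((X_u-X_v)^{a_em-|B_e|}\prod_{b\in B_e}(X_u-X_v-b)\Bigr).$$
The homogeneous part of $g$ of highest degree is $f^m$. By Lemma 5.2, $g$ has a monomial of degree $\deg g$ with a nonzero coefficient and all exponents below $P$. By Theorem A.2, there is a point $y\in\mathbb F_P^V$ with $g(y)\ne0$.

No factor of $g$ vanishes at $y$, so $y_u-y_v\notin B_e$ for every edge $e=(u,v)$. Hence $x_v=y_v/P$ is a placement. ∎

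## 6 Individual Edge Constraints

Theorem 3.2 allows each edge its own forbidden set. To prove Theorem 1.4, we only have to adapt the rounding of Section 4.2.

*Proof of Theorem 1.4.* Define an instance by
$$F_e=\bigcup_{d\in D_e}\Bigl(\frac{d-1}p,\frac{d+1}p\Bigr),\qquad A_v=\bigcup_{i\in L(v)}\Bigl[\frac ip,\frac{i+1}p\Bigr).$$
Up to finitely many points, $F_e$ is the union of the arcs $((j-1)/p,\,j/p)$ with $j\in D_e\cup(D_e+1)$. So $\mu(F_e)=|D_e\cup(D_e+1)|/p$, and the instance has positive slack.

A grid point $j/p$ lies in $F_e$ exactly when $j\in D_e$. Hence a valid map $c_0$ gives the placement $c_0/p$. By Theorem 3.2, there is a solution $x$.

Define $c(v)\in L(v)$ by $x_v\in[c(v)/p,(c(v)+1)/p)$. If an edge $e=(u,v)$ had $c(u)-c(v)=d\in D_e$, then $x_u-x_v$ would lie in $((d-1)/p,(d+1)/p)\subseteq F_e$. So $c$ is valid. ∎

## Appendix A: Tools

**Theorem A.1 (Nash-Williams [NW64]).** *Suppose that every nonempty vertex set $S$ of a multigraph spans at most $N(|S|-1)$ edges. Then its edges can be partitioned into $N$ forests, some possibly empty.*

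**Theorem A.2 (Combinatorial Nullstellensatz [Alo99]).** *Let $g\in\mathbb F[X_1,\dots,X_n]$ for a field $\mathbb F$. Suppose that $\prod_iX_i^{t_i}$ has a nonzero coefficient in $g$ and that $\sum_it_i=\deg g$. If $S_i\subseteq\mathbb F$ and $|S_i|>t_i$ for all $i$, then $g$ is nonzero at some point of $S_1\times\dots\times S_n$.*

Let $f\in\mathbb Z[X_1,\dots,X_n]$ be nonzero with $f(0)=0$. Its *log canonical threshold* at the origin is
$$\operatorname{lct}(f)=\sup\bigl\{c>0:\ |f|^{-2c}\text{ is integrable near }0\in\mathbb C^n\bigr\}.$$
This agrees with the definition through resolution of singularities; see [Laz04, Section 9.3].

Let $P$ be a prime with $f\not\equiv0\pmod P$. Let $\nu(P^s)$ be the largest integer $k$ such that $f^k\notin(X_1^{P^s},\dots,X_n^{P^s})$ in $\mathbb F_P[X_1,\dots,X_n]$. The *$F$-pure threshold* of $f$ at the origin is
$$\operatorname{fpt}_P(f)=\lim_{s\to\infty}\frac{\nu(P^s)}{P^s}.$$
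The limit exists [MTW05, Section 1].

**Theorem A.3 ([HY03]; see [MTW05, Introduction and Section 3]).** *For every such $f$, we have $\operatorname{fpt}_P(f)\to\operatorname{lct}(f)$ as the prime $P$ tends to infinity.*
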